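# The flooding time of a mobile network: an exact asymptotic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message spreads by contact among $n$ independent random walkers on a two-dimensional torus. We determine the time needed to reach all of them, including the leading constant, whenever the transmission radius tends to zero, or stays bounded while the mobility tends to infinity. We also determine the order of this time for every mobility and every radius bounded away from the percolation threshold from below. As a consequence, the planar Kesten–Sidoravicius limit shape at density $\lambda\to0$ is asymptotically a Euclidean disc of radius $\sqrt{2\pi\lambda/\log(1/\lambda)}$.

## 1. Introduction

### 1.1 The model

There are $n$ nodes on the torus $\mathbb T=\mathbb X/\sqrt n\,\mathbb Z^2$, of area $n$. They start at independent uniform positions and perform independent random walks with step $\xi$. Two nodes are *in contact* when the difference of their positions lies in a set $B$, modulo $\sqrt n\,\mathbb Z^2$.

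One node, the source, is informed at time $0$. At time $t\ge1$, a node becomes informed if it is in contact with a node that was informed by time $t-1$. The *flooding time* $T$ is the first time all nodes are informed.

Let $b$ be the area of $B$ and $\sigma^2$ the variance of one coordinate of $\xi$. We treat two standard models together.

* **Disc model.** Here $\mathbb X=\mathbb R^2$, the step is uniform in the disc of radius $\rho$, and $B$ is the disc of radius $r$. Thus $b=\pi r^2$ and $\sigma^2=\rho^2/4$. We put $a=0$.
* **Lattice model.** Here $\mathbb X=a\mathbb Z^2$ with $a=\sqrt n/L$, so the torus has $L\times L$ sites, each of area $a^2$. A node jumps to a uniform neighbour with probability $p\in(0,4/5]$ and otherwise stays. Also $B=\{0\}$. Thus $b=n/L^2$ and $\sigma^2=pb/2$.

All parameters may depend on $n$. "W.h.p." means with probability tending to $1$ as $n\to\infty$.

### 1.2 Previous results

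For the disc model on a square, Clementi, Monti, Pasquale and Silvestri [3] treated radii above the connectivity threshold. Clementi, Pasquale and Silvestri [4] proved $T=O(\sqrt n/\rho+\log n)$ when $r$ exceeds a large constant and $\rho\ge C\sqrt{\log n}$. They asked whether the logarithmic gap to the lower bound can be closed, and what happens when $\rho$ and $r$ are both small.

On the lattice, Pettarin, Pietracaprina, Pucci and Upfal [17] showed that $T$ is $L^2/\sqrt n$ up to polylogarithmic factors. Lam et al. [14] treated higher dimensions with the same precision. At fixed density, Kesten and Sidoravicius proved linear growth and a shape theorem [12, 13], Gracar and Stauffer proved $T=\Theta(L)$ [9], and Dauvergne and Sly proved linear growth for unequal jump rates [5]. These multiscale proofs do not identify the speed.

Peres, Sinclair, Sousi and Stauffer [16] studied Brownian nodes above the percolation threshold. Below it, Srinivasan, Dhara and Honnappa [19] obtain $c\sqrt n\le T\le Cn\log^2n$, in our units, for a general class of diffusions. Jacquet, Mans and Rodolakis [11] give explicit upper bounds on the speed in a related model.

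For the frog model, where uninformed particles stand still, Fukushima and Kubota [8] found the low-density speed up to a constant factor. They asked whether the rescaled shape tends to a Euclidean ball.

To my knowledge, the leading constant of $T$ was not known in any regime treated here in which travel across the torus contributes to it.

### 1.3 Results

Define the *encounter rate* $\kappa$ and the length $\ell$ by
$$
\frac1\kappa=\frac1b+\frac{\log(1+1/b)}{4\pi\sigma^2},\qquad 
\ell^2=\frac{\sigma^2}{\kappa}=\frac{\sigma^2}b+\frac{\log(1+1/b)}{4\pi}.
$$
A node travels a distance of order $\ell$ between encounters with new nodes. Put
$$
\varphi(\theta)=\mathbb Ee^{\theta\cdot\xi},\qquad I(w)=\sup_\theta\{\theta\cdot w-\log\varphi(\theta)\},\qquad g(w)=\log(1+\kappa)-I(w).
$$
Let $x_*=(\sqrt n/2,\sqrt n/2)$, and define $t_*$ and $T_*$ by
$$
t_*\,g(x_*/t_*)=\log n,\qquad T_*=t_*+\frac{\log n}{\kappa}.
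$$

**Theorem 1.** *For all $\varepsilon,b_0>0$ there is $\ell_0$ such that, in both models,*
$$\mathbb P(|T/T_*-1|>\varepsilon)\to0\qquad(n\to\infty),$$
*uniformly over all parameters with $b\le b_0$ and $\ell\ge\ell_0$.*

In particular, $T\sim T_*$ in probability whenever $b$ is bounded and $\ell\to\infty$, however slowly. The formula has the following explicit forms.

**High mobility.** Fix $r>0$ and let $\rho\to\infty$. Write $I(w)=\mathcal I(|w|/\rho)$, and let $u_r\in(0,1)$ solve $\mathcal I(u_r)=\log(1+\pi r^2)$. Then
$$
T\sim\frac{\sqrt{n/2}}{u_r\,\rho}\quad\text{if }\rho\ll\frac{\sqrt n}{\log n},\qquad 
T\sim\Big(\frac1{\log(1+\pi r^2)}+\frac1{\pi r^2}\Big)\log n\quad\text{if }\rho\gg\frac{\sqrt n}{\log n}.
$$

**Low power or low density.** If $b\to0$, with arbitrary mobility, then (5) below gives
$$
T\sim\frac{3\log n+\sqrt{\log^2n+n/\ell^2}}{2\kappa}.\tag{1}
$$
For example, for $n=o(L^2)$ walkers on the $L\times L$ torus, with $\log L\le\sqrt n$,
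$$T\sim\frac{L^2}{2p}\sqrt{\frac{\log(L^2/n)}{\pi n}}.$$

Let $r_c$ be the critical radius of the random geometric graph of unit density.

**Theorem 2.** *In the disc model let $r\le r_0$, with $r_0$ fixed. Suppose that $r_0<r_c$, or that $\rho$ is bounded below. Then w.h.p.*
$$
T=\Theta\Big(\frac{\sqrt n}{\rho\sqrt\kappa}+\frac{\log n}\kappa\Big),\qquad\text{where }\ \kappa\asymp\min\Big\{r^2,\frac{\rho^2}{\log(2+1/r)}\Big\}.
$$

On the torus and in this range of parameters, this answers both questions of [4].

Next put a Poisson($\lambda$) number of particles at each site of $\mathbb Z^2$, add an informed particle at the origin, and let all perform rate-one simple random walks. Kesten and Sidoravicius [13] proved that the set of sites visited by informed particles by time $t$, thickened to unit squares and divided by $t$, converges almost surely to a deterministic compact convex set $\mathcal B_\lambda$.

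**Corollary 3.** *As $\lambda\to0$, the set $\mathcal B_\lambda/\sqrt{2\pi\lambda/\log(1/\lambda)}$ converges to the Euclidean unit disc in Hausdorff distance.*

This settles the planar analogue, for a moving population, of the question in [8].

**Corollary 4.** *Let the nodes be standard Brownian motions on $\mathbb T$, with contact radius $r$ and instantaneous transmission through connected components. For fixed $r<r_c$, w.h.p. $T=\Theta(\sqrt n)$. If $r\to0$ and $r\ge n^{-O(1)}$, then $T\sim\sqrt{n\log(1/r)/(8\pi)}$ in probability.*

We do not treat domains with boundary or unbounded $r$, and we do not identify the constant when $\ell$ stays bounded.

### 1.4 Method

The function $g$ is the growth profile of a branching random walk [2]. The term $(\log n)/\kappa$ is the wait for the last node, as in classical rumour spreading [18]. The main task is to show that correlations do not slow the process, even when $\ell$ is a constant and regions with few nodes are common.

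Two devices achieve this. First, one truncated Gaussian is a subsolution for the mean growth at every admissible velocity. This is in the spirit of Weinberger [20]. Second, we run oriented percolation on a *tilted plane* in space-time. A walker visits such a plane only boundedly often on average, so a single contour argument [6] replaces multiscale analysis. The principle that a ballistic front outruns diffusive correlations is also used in [5].

The lower bound uses Laplace transforms of transmission chains, as in [11]. Lemma 1 is a uniform version of the Dvoretzky–Erdős range estimate [7], and Lemma 6 uses two-hop relaying [10].

## 2. Random-walk estimates

Until Section 7, $b\le b_0$ and $\ell\ge\ell_0\ge1$. Note that $\kappa\le b_0$. Constants in $O(\cdot)$ and $\asymp$ depend only on $b_0$, unless a subscript indicates otherwise. The same holds for $c,C$ in this section. Later, $c,C$ may also depend on auxiliary constants already fixed, but never on $\ell_0$. We choose $\ell_0$ last and then take $n$ large. An event is *negligible* if its probability is $n^{-\omega(1)}$. Let $\square=[-\sqrt n/2,\sqrt n/2]^2$.

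### 2.1 Heat kernel

Let $S_t$ be the walk on $\mathbb X$ started at $0$. Let $P_t$ be its density with respect to area, and $\bar P_t$ the density of its projection to $\mathbb T$. With $s^2=\sigma^2t+a^2$, we use the standard bounds
$$
\mathbb E\exp\Big(K\max_{j\le t}|S_j|/s\Big)\le C_K\quad\text{for every }K,\qquad P_t(x)\le Cs^{-2}e^{-|x|/s},\tag{2}
$$
and the local limit theorem
$$
\sup_x\big|2\pi\sigma^2tP_t(x)-e^{-|x|^2/(2\sigma^2t)}\big|\to0\quad\text{as }t\to\infty,\ \ a^2/(\sigma^2t)\to0.\tag{3}
$$
These are uniform in $\rho$ by scaling. They are uniform in $p$ because the characteristic function of $\xi/a$ has modulus at most $e^{-cp|k|^2}$ on $[-\pi,\pi]^2$, and $\log\varphi(\theta)\le C_K\sigma^2|\theta|^2$ for $a|\theta|\le K$. Summing (2) over lifts gives
$$
P_t(x)\le\bar P_t(x)\le P_t(x)+C/n\qquad(x\in\square).\tag{4}
$$

### 2.2 The rate function

Put $v=\sigma\sqrt\kappa=\kappa\ell$ and $\mathcal G=\{w:g(w)\ge0\}$. As $\kappa\to0$ and $\ell\to\infty$, Taylor expansion and Legendre duality give, locally uniformly,
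$$
\kappa^{-1}\log\varphi(\theta/\ell)\to|\theta|^2/2,\qquad \kappa^{-1}I(vx)\to|x|^2/2.\tag{5}
$$
For large $\ell_0$ there is $c_0>0$ such that
$$
|w|\le Cv\ \text{ on }\mathcal G,\qquad I\le C\kappa\ \text{ and }\ |\nabla I|\le C/\ell\ \text{ within distance $c_0v$ of }\mathcal G.\tag{6}
$$
In the lattice model large $\ell$ forces small $\kappa$, so the first two bounds follow from (5). In the disc model they hold because $\mathcal I$ is finite on $[0,1)$, is asymptotic to $2u^2$ at $0$, and tends to infinity at $1$. The gradient bound follows by convexity, after halving $c_0$.

For $w\in\mathcal G$, apply the definition of $I$ at $w+c_0v\theta/|\theta|$. This gives $\log\varphi(\theta)-\theta\cdot w\ge c_0v|\theta|-C\kappa$. Since $|\theta\cdot w|\le Cv|\theta|$, it follows that
$$
\log\varphi(\theta)-\theta\cdot w\ge c\big(v|\theta|+\log\varphi(\theta)\big)-C\kappa.\tag{7}
$$

The function $tI(x_*/t)$ is nonincreasing in $t$. Together with (6), this shows that $t_*$ is well defined and that
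$$\kappa t_*\asymp\log n+\sqrt n/\ell.\tag{8}$$
By convexity and symmetry, $I(x/t)\le I(x_*/t)$ for $x\in\square$. Hence there is $c_1>0$ such that, for $\varepsilon\in(0,1)$,
$$
t\,g(x/t)\ge\log n+c_1\varepsilon\kappa t\qquad\text{whenever }x\in\square,\ t\ge(1+\varepsilon)t_*.\tag{9}
$$

### 2.3 The encounter rate

Let $Z=S-S'$ be the difference of two independent walks. Let $V_t$ be the area of the projection of $\bigcup_{0\le j<t}(B+Z_j)$ to $\mathbb T$. Two nodes meet during $t$ given consecutive times with probability $\mathbb EV_t/n$. The sequence $\mathbb EV_t$ is subadditive.

**Lemma 1.** *We have $\mathbb EV_t^2\le2(\mathbb EV_t)^2$. Moreover $\mathbb EV_t/(\kappa t)\to1$ as $\ell,n\to\infty$, uniformly for $\kappa t$ in a compact subset of $(0,\infty)$.*

*Proof.* With $V_0=0$, we have $V_t^2\le2\sum_{j<t}(V_{j+1}-V_j)(V_t-V_j)$. The last factor is at most the area swept at times $j,\dots,t-1$. That area is independent of $Z_0,\dots,Z_j$ and has mean at most $\mathbb EV_t$. This proves the first claim.

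For $x\in B$, let $G_t(x)$ be the expected number of $j\in[0,t)$ with $x+Z_j\in B$ on the torus. Put $\beta=b/\sigma^2$ and fix a large $J$. By (4), passing from the torus to the plane changes $G_t$ by $O(bt/n)$.

In the plane $Z_j$ has density $P_{2j}$. The terms with $1\le j\le J(1+\beta)$ are each at most $\min(1,C\beta/j)$, so their sum is $O_J(\beta)$. By (3), each later term is $\beta/(4\pi j)$ up to a factor tending to $1$ as $J\to\infty$. So
$$
G_t(x)=1+(1+o_{J\to\infty}(1))\frac\beta{4\pi}\log_+\frac t{1+\beta}+O_J(\beta)+O(bt/n).
$$
Now
$$
\frac t{1+\beta}=\frac{\kappa t}b\cdot\frac{\ell^2}{1+\sigma^2/b},\tag{10}
$$
and the last fraction lies in $[1/2,\ell^2]$. Thus the logarithm equals $\log(1+1/b)+o(\ell^2)$. Since
$$b/\kappa=\beta\ell^2=1+\beta\log(1+1/b)/(4\pi),$$
we obtain $G_t(x)=(1+o(1))b/\kappa$, uniformly in $x\in B$.

Finally, integrate the number of visits to $B$ over all starting points in $\mathbb T$, and decompose at the first visit. This gives
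$$bt\le\mathbb EV_t\,\sup_BG_t,\qquad b(t+s)\ge\mathbb EV_t\,\inf_BG_{s+1}.$$
Take $s=\lfloor\zeta t\rfloor$ and let $\zeta\to0$ after $\ell,n\to\infty$. ∎

## 3. The lower bound

### 3.1 Transmission chains

A *chain up to time $t$* consists of distinct nodes $u_0,\dots,u_k$, with $u_0$ the source, and times $0=t_0<\dots<t_k\le t$. We require that $t_i$ is the first time after $t_{i-1}$ at which $u_i$ and $u_{i-1}$ are in contact. This condition involves only the paths of $u_0,\dots,u_k$. Tracing back who informed whom shows that every node informed by time $t$ ends a chain.

Put $t_{k+1}=t$. The *displacement* $\Delta\in\mathbb R^2$ of the chain is the sum of the increments of each $u_i$ over $[t_i,t_{i+1}]$ and of the $k$ contact offsets in $B$. It is a lift of $X_{u_k}(t)-X_{u_0}(0)$, where $X_u(t)$ denotes the position of $u$.

**Lemma 2.** *Fix $\zeta\in(0,1)$ and $K$. If $\ell_0$ and $n$ are large, then for all $t$ and all $|\theta|\le K/\ell$,*
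$$
\mathbb E\sum_{\rm chains}(1+n^{-1/2})^ke^{\theta\cdot\Delta}\le C\big((1+\kappa)\varphi(\theta)e^{\zeta\kappa}\big)^t.
$$

*Proof.* Under $\mathbb P_\theta$, tilt each step of $S$ by $e^{\theta\cdot\xi}/\varphi(\theta)$ and leave $S'$ unchanged. Set
$$
A_j=\int_B\mathbb P_\theta(x+Z_i\notin B\text{ on $\mathbb T$ for }1\le i\le j)\,dx=\mathbb E_\theta(V_{j+1}-V_j).
$$
The equality follows from stationarity of the increments and symmetry of $B$. The $A_j$ are nonincreasing.

Fix the nodes and times of a chain. Generate the path of $u_i$ from its uniform position at time $t_i$ and its independent forward and backward increments. The $i$th link involves only the $i$th offset and the increments of $u_{i-1}$ and $u_i$ on $[t_{i-1},t_i]$. Different links therefore involve independent variables.

After summing over the choice of $u_i$, a link of duration $d$ contributes at most $F\varphi(\theta)^dA_{d-1}$. Here $F=(1+n^{-1/2})\sup_Be^{\theta\cdot x}$ tends to $1$ as $\ell,n\to\infty$. The durations sum to at most $t$. So for $y\in(0,1)$ the expectation in the lemma is at most
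$$
\varphi(\theta)^ty^{-t}\sum_{k\ge0}H^k,\qquad H=F\sum_{d\ge1}y^dA_{d-1}.
$$
Take $1/y=1+(1+\zeta)\kappa\le(1+\kappa)e^{\zeta\kappa}$. It remains to bound $H$ away from $1$.

Let $h$ be small and $\tau=\lceil h/\kappa\rceil$. The variable $V_\tau$ depends on $\tau-1$ steps. The density of the tilt on those steps has second moment at most $\varphi(2\theta)^{\tau-1}=1+O_K(h)$. By Cauchy–Schwarz and Lemma 1, $\mathbb E_\theta V_\tau\le(1+O_K(\sqrt h))\kappa\tau$. Grouping the terms of $H$ in blocks of length $\tau$ gives
$$
H\le\frac{Fy\,\mathbb E_\theta V_\tau}{1-y^\tau}\le\frac{Fy\,\mathbb E_\theta V_\tau}{\tau(1-y)y^{\tau-1}}\le\frac{1+O_K(\sqrt h)}{1+\zeta}.
$$
Choose $h$ small. ∎

### 3.2 Proof of the lower bound in Theorem 1

Put $t=\lfloor(1-\varepsilon)t_*\rfloor$ and $s=\lfloor(1-\varepsilon)(\log n)/\kappa\rfloor$. Call a node *isolated* if it has no contact during $(t,t+s]$. We show that w.h.p. some isolated node is uninformed at time $t$. This gives $T>t+s$.

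Given the paths of $u$ and $u'$, let $q_u$ be the probability that an independent stationary walk meets $u$ during $(t,t+s]$. Let $q_{uu'}$ be the probability that it meets both. Lemma 1 and subadditivity give, for $u\ne u'$,
$$
\mathbb Eq_u\le(1-3\varepsilon/4)\frac{\log n}n,\qquad \mathbb Eq_{uu'}=\mathbb Eq_u^2\le\frac{2\log^2n}{n^2}.
$$
Call $u$ *typical* if $q_u\le(1-\varepsilon/2)(\log n)/n$. This event has probability at least $\varepsilon/4$ and is independent of $X_u(t)$. Define
$$Y_u=\mathbf 1\{u\text{ typical and isolated}\}\,(1-q_u)^{-(n-1)}\le2n^{1-\varepsilon/2}.$$
Given a typical path for $u$, the mean of $Y_u$ is $1$.

Given typical paths for $u$ and $u'$, both are isolated with probability at most $(1-q_u-q_{u'}+q_{uu'})^{n-2}$. So the conditional mean of $Y_uY_{u'}$ is at most $1+o(1)$ if $q_{uu'}\le n^{-1-\varepsilon/4}$, and it is always at most $3n^{1-\varepsilon/2}$. The condition on $q_{uu'}$ fails with probability at most $2n^{-1+\varepsilon/4}\log^2n$, so that case contributes $o(1)$.

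Fix a small $\zeta$, and partition the torus into a bounded number of equal squares of side at most $\zeta\sqrt n/2$. For each square $\Omega$, the sum $\sum_uY_u\mathbf 1\{X_u(t)\in\Omega\}$ has mean at least $cn$ and, by the preceding bounds, variance $o(n^2)$. W.h.p. all these sums are at least $cn/2$.

Consider the square containing the antipode of the source's initial position. Call a chain *long* if both coordinates of $\Delta$ have modulus at least $(1-\zeta)\sqrt n/2$. Every node in that square that is informed at time $t$ ends a long chain.

Given the paths of a chain's $k+1$ nodes, the mean of $Y_{u_k}$ is zero if $u_k$ is not typical. Otherwise it is at most $(1-q_{u_k})^{-k}\le(1+n^{-1/2})^k$. By Markov's inequality, it therefore suffices to prove
$$\mathbb E\sum_{\rm long\ chains}(1+n^{-1/2})^k=o(n).\tag{11}$$

Let $\theta=\nabla I(x_*/t_*)$ and $\Lambda=\log((1+\kappa)\varphi(\theta))\ge\log(1+\kappa)$. Then $t_*\Lambda-\theta\cdot x_*=\log n$. By (6), $|\theta|=O(1/\ell)$ and $\theta\cdot x_*=O(\kappa t_*)$. Apply Lemma 2 to the four coordinate reflections of $\theta$. The left side of (11) is at most
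$$
C\exp\big(t(\Lambda+\zeta\kappa)-(1-\zeta)\theta\cdot x_*\big)\le Cn\exp\big(-\varepsilon t_*\log(1+\kappa)+O(\zeta\kappa t_*)\big).
$$
For $\zeta$ small relative to $\varepsilon$, this is $o(n)$ by (8). ∎

## 4. One step of growth

Fix $\varepsilon\in(0,1/4)$, then a small $h>0$. Set
$$
\gamma=h^{1/3},\qquad\tau=\lceil h/\kappa\rceil,\qquad\tau_0=\lceil h\tau\rceil,\qquad\tau_1=\tau-\tau_0+1,\qquad N=\min(\ell^2,n).
$$
We require $2\gamma\le c_1\varepsilon$. *Epoch $j$* means time $j\tau$, and $\mathcal F_j$ is the history up to that time.

Note that $h\le\kappa\tau\le h+b_0$ and $\kappa(\tau-1)\le h$. Also, either $\tau=1$ or $\kappa\tau\le2h$. Write $V=V_{\tau_1}$. By Lemma 1, (2) and (4), we may assume
$$
(1-2h)\kappa\tau\le\mathbb EV\le2\kappa\tau,\qquad\bar P_{\tau_0}\le C/N.\tag{12}
$$

### 4.1 Cells

Partition $\mathbb T$ into rectangular *cells* with sides in $[\eta\sqrt N,2\eta\sqrt N]$. A cell $Q$ is *full* if it holds at least $(1-h)|Q|$ nodes.

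We can choose $\eta$ small and $R_0$ large so that the following holds. If a set $\mathcal P$ of nodes has at least $(1-2h)|Q|$ members in every cell $Q$ within distance $R_0\ell$ of $z$, then
$$\sum_{u\in\mathcal P}\bar P_{\tau_0}(z-X_u)\ge1-3h.\tag{13}$$
Indeed, after lifting to the plane, the sum is at least
$$(1-2h)\int_{|x|\le R_0\ell}\ \inf_{|x'-x|\le3\eta\ell}P_{\tau_0}(x')\,dx.$$
Since $h\ell\le\sigma\sqrt{\tau_0}\le C\ell$, the integral can be made at least $1-h$. In the lattice model, and in the disc model with $\tau_0$ large, this follows from (3). For the finitely many other values of $\tau_0$, it follows from scaling and the almost everywhere continuity of $P_{\tau_0}$.

### 4.2 A subsolution

Between consecutive epochs we count only contacts at steps $\tau_0,\dots,\tau$. Let $S''$ be an informed node's displacement in the first $\tau_0$ steps. Let $S,S'$ be the subsequent walks of that node and of a second node.

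The two meet exactly when their offset at step $\tau_0$ lies in the projection of $\bigcup_{j<\tau_1}(B+S_j-S'_j)$. Lift each such offset to the first of these sets whose projection covers it. This gives a planar set $\mathcal V$ of area $V$.

For $w\in\mathcal G$, define a finite measure $\nu$ on $\mathbb R^2$ by
$$
\int F\,d\nu=\mathbb EF\Big(\frac{S''+S_{\tau_1-1}-\tau w}\ell\Big)+(1-3h)\,\mathbb E\int_{\mathcal V}F\Big(\frac{S''+x+S'_{\tau_1-1}-\tau w}\ell\Big)dx.
$$
It describes a node and the nodes it meets, seen from a frame moving with velocity $w$. Put
$$M(w)=\exp\big(\tau(g(w)-\gamma\kappa)\big),$$
so that $c\le M(w)\le C$ on $\mathcal G$.

**Lemma 3.** *There are constants $\mu,\alpha>0$ and $R\ge1$ such that $f(x)=e^{-\alpha|x|^2}\mathbf 1\{|x|\le R\}$ satisfies*
$$\int f(x+z)\,\nu(dz)\ge(M(w)+4\mu)f(x)\qquad\text{for all }x\in\mathbb R^2,\ w\in\mathcal G.$$

*Proof.* Let $\hat\nu(\vartheta)=\int e^{\vartheta\cdot z}\nu(dz)$, and abbreviate $\varphi=\varphi(\theta)$. The measure $\mathbb E\int_{\mathcal V}\delta_{x+S'_{\tau_1-1}}dx$ is symmetric about $0$, so its Laplace transform is at least its mass. Since $S''$ is independent of $S,S'$, and $\varphi\ge1$, we get from (12)
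$$
\hat\nu(\ell\theta)\ge e^{\tau(\log\varphi-\theta\cdot w)}\big(1+(1-5h)\kappa\tau\varphi^{1-\tau}\big).\tag{14}
$$
If $\log\varphi\le\kappa/\sqrt h$, then $\varphi^{1-\tau}\ge e^{-\sqrt h}$. Using that $\tau=1$ or $\kappa\tau\le2h$, the right side is at least $\exp(\tau(g(w)-O(\sqrt h)\kappa))$. If $\log\varphi>\kappa/\sqrt h$, then (7) makes the first factor alone at least $e^{\kappa\tau}\ge e^{\tau g(w)}$.

So for small $h$ there is a constant $\mu>0$ with $\hat\nu\ge M(w)+6\mu$ everywhere. By (7) and (14), $\hat\nu(\vartheta)\to\infty$ uniformly as $|\vartheta|\to\infty$. By (2), Lemma 1 and Cauchy–Schwarz, $\int e^{K|z|}d\nu\le C_K$ for every $K$.

Let $m_0$ bound the mass of $\nu$. Choose $\Theta$ so that $\hat\nu(\vartheta)\ge M(w)+6\mu+em_0$ for $|\vartheta|\ge\Theta/2$. Then choose $K$ with $\int_{|z|>K}e^{\Theta|z|}d\nu\le\mu$. Finally take $\alpha\le K^{-2}$ small enough that $R:=\Theta/(2\alpha)\ge\max(1,2K)$.

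For $|x|\le R$ put $\vartheta=-2\alpha x$, so $|\vartheta|\le\Theta$. Every $z$ with $|z|\le K$ and $|x+z|\le R$ satisfies
$$f(x+z)\ge f(x)\,e^{\vartheta\cdot z-\alpha K^2}.$$
If $|x|\le R/2$, all $z$ with $|z|\le K$ qualify. If $|x|>R/2$, those with $\vartheta\cdot z\ge1$ qualify, since then $|x+z|\le|x|$. The others contribute at most $em_0$ to $\hat\nu(\vartheta)$. In both cases the integral is at least $e^{-\alpha K^2}(M(w)+5\mu)f(x)$, which suffices for small $\alpha$. ∎

### 4.3 Growth with exponentially small failure probability

For a point $y$ of the continuous torus, let $f_y(x)$ be the value of the radial function $f$ at radius $\operatorname{dist}(x,y)/\ell$. Put
$$W_j(y)=\sum_{u\text{ informed by epoch }j}f_y(X_u(j\tau)).$$
Call $(y,j)$ *dense* if all cells within distance $R_1\ell$ of $y$ are full at epoch $j$.

**Lemma 4.** *There are constants $R_1,\delta,c>0$ with the following property. Let $w\in\mathcal G$ and $1\le k\le\delta N$. Condition on $\mathcal F_j$, and suppose that $(y,j)$ is dense and $W_j(y)\ge k$. Then*
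$$W_{j+1}(y+\tau w)\ge M(w)k$$
*outside a failure event of probability at most $e^{-ck}$. That event depends only on the next $\tau$ steps of the nodes now within distance $2R_1\ell$ of $y$.*

*Proof.* Choose a minimal set $\mathcal A$ of informed nodes whose $f_y$-weights sum to at least $k$. Since $f$ is bounded below on its support, $|\mathcal A|\le Ck$.

Form a set $\mathcal P$ by taking $\lceil(1-2h)|Q|\rceil$ nodes outside $\mathcal A$ from each cell $Q$ within $R_1\ell$ of $y$. This is possible for small $\delta$, and $|\mathcal P|\le CN$. It does not matter whether these nodes are already informed. Write $f'_u$ for the $f_{y+\tau w}$-weight of $u$ at epoch $j+1$.

Let $u\in\mathcal A$ be at $y+\ell x$, with $|x|\le R$. Torus distance is at most the distance between lifts, so (13) gives
$$
\mathbb E\Big[f'_u+\sum_{u'\in\mathcal P}f'_{u'}\mathbf 1\{u'\text{ meets }u\}\Big]\ge\int f(x+z)\,\nu(dz)-\text{error}.
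$$
The error comes from positions at step $\tau_0$ farther than $(R_1-R_0)\ell$ from $y$. By (2), Lemma 1 and Cauchy–Schwarz, it tends to $0$ uniformly as $R_1\to\infty$. By Lemma 3 we can fix $R_1$ so that the right side is at least $(M(w)+3\mu)f(x)$.

Let $U_u=\sum_{u'\in\mathcal P}\mathbb P(u'\text{ meets }u\mid\text{path of }u)$. By (12), each summand is at most $(C/N)\,\mathbb E[V\mid\text{path of }u]$. Hence $\mathbb EU_u^2\le C$. Conditioning instead on the path of $u'$ shows that $u'$ meets two specified nodes of $\mathcal A$ with probability at most $C\,\mathbb EV^2/N^2$.

Call $u\in\mathcal A$ *tame* if $U_u\le K$, and set
$$
W'=\sum_{u\in\mathcal A}f'_u+\sum_{u'\in\mathcal P}f'_{u'}\mathbf 1\{u'\text{ meets a tame node of }\mathcal A\}\le W_{j+1}(y+\tau w).
$$
We have $\mathbb E[U_u;U_u>K]\le C/K$. Bonferroni's inequality therefore gives
$$\mathbb EW'\ge(M(w)+3\mu)k-Ck/K-Ck^2/N\ge(M(w)+2\mu)k,$$
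once $K$ is large and $\delta$ is small.

Changing one path in $\mathcal A$ changes $\mathbb E[W'\mid\text{paths of }\mathcal A]$ by at most $K+1$. By McDiarmid's inequality, this conditional mean is at least $(M(w)+\mu)k$ with probability at least $1-e^{-c'k}$.

Given those paths, $W'$ is a sum of independent $[0,1]$-valued variables. Chernoff's bound now yields
$$\mathbb P(W'\ge M(w)k)\ge(1-e^{-c'k})^2\ge1-e^{-ck}\qquad(k\ge1).$$
The failure event is $\{W'<M(w)k\}$. ∎

We decrease $\delta$ so that $W_j(y)\ge\delta N$ whenever the cell containing $y$ is full and all its nodes are informed.

## 5. The upper bound when $N\ge\log^3n$

**Lemma 5.** *Let $\mathcal P$ be the set of nodes informed by time $t$. Suppose that, for some $s\ge1$ and $\chi\in(0,1]$,*
$$\sum_{u\in\mathcal P}\bar P_s(z-X_u(t))\ge\chi\quad\text{for all }z\in\mathbb T.$$
*Then a given node is uninformed at time $t+s+\tau_1-1$ with conditional probability at most $\exp(-(1-O(h))\chi\kappa\tau)$.*

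*Proof.* Assume the node is not in $\mathcal P$, and condition on its path. The nodes of $\mathcal P$ meet it independently. Their meeting probabilities sum to at least $\chi U$, where $U=\mathbb E[V\mid\text{path}]$. So the probability in question is at most $\mathbb Ee^{-\chi U}$.

If $\tau=1$, then $U=b\ge\kappa$. Otherwise $\kappa\tau\le2h$, and the claim follows from $\mathbb Ee^{-\chi U}\le1-\chi\mathbb EV+\chi^2\mathbb EV^2/2$, Lemma 1 and (12). ∎

Assume $N\ge\log^3n$. By Chernoff's bound, w.h.p. all cells are full at all epochs $j\le n$. By (8), we use only $O_h(\sqrt n)$ epochs. We follow the three phases of [4]. Each failure probability below refers to the intersection with the high-probability events already established. Formally, we stop at the first epoch at which one of them is violated.

**Bootstrap.** At any epoch, $W\ge1$ at the source's position. Also $M(0)\ge1+c$. Apply Lemma 4 repeatedly with $w=0$ and $k=1,M(0),M(0)^2,\dots$. This reaches weight $\log^2n$ within $C\log\log n$ epochs with probability at least
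$$\prod_{i\ge0}\big(1-e^{-cM(0)^i}\big)\ge c'>0.$$
Restart from the source after a failure. W.h.p. we obtain a stopping epoch $j_0\le(\log\log n)^3$ and a point $y_0$ with $W_{j_0}(y_0)\ge\log^2n$. By (8), $j_0\tau=o(t_*)$.

**Spreading.** Let $y=y_0+x$ be a cell centre, with $x\in\square$, and let $(1+\varepsilon)t_*\le j\tau\le2t_*$. By (9), the velocity $w=x/(j\tau)$ lies in $\mathcal G$ and satisfies $M(w)^j\ge n$.

Apply Lemma 4 successively with $k=\min(M(w)^i\log^2n,\delta N)$ for $0\le i<j$. Outside a negligible event, $W_{j_0+j}(y)\ge\delta N$. By a union bound, w.h.p.
$$
W_j(y)\ge\delta N\quad\text{for all cell centres $y$ and all }j\tau\in[(1+2\varepsilon)t_*,2t_*].\tag{15}
$$

**Filling.** Let $s$ be a large constant multiple of $\tau$. By (3), $P_s\ge c/\ell^2$ within distance $2(R+1)\ell$ of $0$. Summing over lifts gives $\bar P_s\ge c/N$ within distance $(R+1)\ell$ of $0$. Thus (15) implies the hypothesis of Lemma 5 with a constant $\chi>0$.

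Apply that lemma on successive intervals of length $s+\tau$. By (8), the expected number of uninformed nodes at time $(1+3\varepsilon)t_*$ is at most
$$n\,e^{-c\kappa t_*}\le n\exp\big(-c'(\log n+\sqrt n/\ell)\big).$$
If $\ell\le\sqrt n/\log^2n$, this is $o(1)$ and we are done.

Otherwise $N\ge n/\log^4n$, and w.h.p. at most $n^{1-c'/2}=o(N)$ nodes are uninformed. At each later epoch, every cell $Q$ then holds at least $(1-2h)|Q|$ informed nodes. By (13), Lemma 5 applies at each such epoch with $s=\tau_0$ and $\chi=1-3h$.

After a further $(1+\varepsilon)(\log n)/\kappa+2\tau$ steps, the expected number of uninformed nodes is at most $n^{1-(1+\varepsilon)(1-O(h))}=o(1)$. Hence w.h.p. $T\le(1+4\varepsilon)T_*$.

## 6. The upper bound when $N<\log^3n$

Now $N=\ell^2$ may be a constant, and many cells may fail to be full. By (8), $t_*\asymp\sqrt n/v$. Put $m=\lceil n^{1/4}\rceil$ and $d=n^{1/10}$. Then $m\tau=o(t_*)$.

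### 6.1 Short distances

**Lemma 6.** *Outside a negligible event, the following holds for all nodes $u,u'$ and all $j\le n$. If $u$ is informed by epoch $j$ and*
$$\operatorname{dist}\big(X_u(j\tau),X_{u'}((j+m)\tau)\big)\le2d,$$
*then $u'$ is informed by epoch $j+m$.*

*Proof.* Let $s=\lceil n^{1/6}\rceil\tau$. Consider the first $s$ steps and the last $s$ steps between the two epochs. By (2), outside a negligible event, the path of $u$ in the first window and the path of $u'$ in the second have diameter at most $d$. Condition on such paths, satisfying the distance hypothesis.

Suppose a third node is in contact with a given path at some time. By (2), (4) and (10), its expected number of contacts with that path, at that time and in the next $s$ steps, is at most
$$1+\sum_{i=1}^s\min(1,C\beta/i+Cb/n)\le C(b/\kappa)\log n.$$
Its expected number of contacts with $u$ in the first window is $bs/n$. So it meets $u$ there with probability at least $c\kappa s/(n\log n)$.

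Restart the third node at its first such meeting. Since $d^2=o(\ell^2m)$, (3) shows that its expected number of contacts with $u'$ in the second window is at least $cbs/(\ell^2m)$. It therefore meets $u$ and then $u'$ with probability at least
$$\frac{c(\kappa s)^2}{n\ell^2m\log^2n}\ge n^{-1+1/13}.$$
The $n-2$ possible third nodes are independent. A union bound over $u,u',j$ completes the proof. ∎

### 6.2 Percolation on a tilted plane

**Lemma 7.** *Fix $c_2>0$ and take $\ell_0$ large. Let a point $y$, integers $j_0\ge0$ and $1\le J\le n$, and a velocity $w$ be deterministic, with*
$$|w|\ge c_2v,\qquad g(w)\ge2\gamma\kappa,\qquad 2J\tau w\in\square.$$
*Outside a negligible event, the following holds. If all nodes within distance $d$ of $y$ are informed at epoch $j_0$, then some node within distance $d/2$ of $y+J\tau w$ is informed at epoch $j_0+J$.*

*Proof.* Count epochs from $j_0$. By (6), we can choose $w^\perp$ perpendicular to $w$, of length a small constant times $v$, with $g(w\pm w^\perp)\ge\gamma\kappa$. Then $M\ge1$ at each of the three velocities $w$ and $w\pm w^\perp$.

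Let $H=\lceil\log^2n\rceil$. For $1\le i\le H$ and $0\le j\le J$, associate with the *site* $(i,j)$ the point
$$y_{ij}=y+j\tau w+i\tau w^\perp.$$
We call the site:

* *wet* if $W_j(y_{ij})\ge\delta N$;
* *sparse* if $(y_{ij},j)$ is not dense;
* *failed* if it is wet and not sparse, and the failure event of Lemma 4 occurs for $k=\delta N$ and one of the three velocities;
* *closed* if it is sparse or failed, and *open* otherwise.

A wet open site makes the sites $(i',j+1)$ with $|i'-i|\le1$ wet. Under the hypothesis of the lemma, every open site in row $0$ is wet. It suffices to find a wet site in row $J$.

*Step 1: failed sites.* Given $\mathcal F_j$, failures at sites of row $j$ spaced a large constant apart involve disjoint sets of nodes, so they are independent. They are also $\mathcal F_{j+1}$-measurable. Hence, for every deterministic set $\mathcal S$ of sites,
$$\mathbb P(\text{all of $\mathcal S$ failed})\le e^{-cN|\mathcal S|}.$$

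*Step 2: sparse sites.* Suppose all sites of $\mathcal S$ are sparse, and choose a witnessing non-full cell for each. There are at most $C^{|\mathcal S|}$ choices. Each gives a set $\mathcal Q$ of at least $c|\mathcal S|$ distinct pairs (cell, epoch).

Fix $\mathcal Q$, and let $\Xi_u$ count the pairs $(Q,j)\in\mathcal Q$ such that $u$ is in $Q$ at epoch $j$. The $\Xi_u$ are independent, and by stationarity
$$\Sigma:=\sum_u\mathbb E\Xi_u=\sum_{(Q,j)\in\mathcal Q}|Q|\ge cN|\mathcal S|.$$

Here we use the tilt. Cells belonging to rows $j$ and $j+k$ are at distance at least $k\tau|w|-C\ell\ge(ck-C)\ell$. The condition $2J\tau w\in\square$ excludes shortcuts around the torus. By (2), a node in a cell of row $j$ is in a cell of row $j+k$, $k$ epochs later, with probability at most $Ce^{-c\sqrt k}$. This is summable in $k$, so the Markov property gives
$$\mathbb E\Xi_u^2\le C\,\mathbb E\Xi_u.$$

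If no cell of $\mathcal Q$ is full at its epoch, then $\sum_u\Xi_u\le(1-h)\Sigma$. The exponential Markov inequality, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, bounds the probability of this by
$$\exp\Big(-\frac{h^2\Sigma^2}{2\sum_u\mathbb E\Xi_u^2}\Big)\le e^{-cN|\mathcal S|}.$$

If all sites of $\mathcal S$ are closed, then at least half are sparse or at least half are failed. Taking $\ell_0$ large, we conclude that
$$\mathbb P(\text{all of $\mathcal S$ closed})\le(Ce^{-cN})^{|\mathcal S|}\le8^{-16|\mathcal S|}.\tag{16}$$

*Step 3: contours.* Declare all sites of row $0$ *reachable*. Declare $(i',j+1)$ reachable if some $(i,j)$ with $|i-i'|\le1$ is reachable and open. Under the hypothesis of the lemma, reachable sites outside row $0$ are wet.

Suppose no site of row $J$ is reachable, and draw the sites as unit squares. The interface then contains a path of distinct unit edges from the left side of the rectangle to the right side, with reachable squares on its right and unreachable squares on its left. Let its length be $k\ge H$, with $k_1$ rightward steps and $k_2$ vertical steps.

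The square below a rightward step is closed. For any two consecutive vertical steps, the reachable square beside the lower one is closed. There are fewer than $k_1$ leftward steps, hence at most $2k_1$ runs of vertical steps. So at least $k_1+(k_2-2k_1)_+\ge k/4$ steps identify an adjacent closed square.

The path therefore determines at least $k/16$ distinct closed sites. By (16), the probability that such a path exists is at most $\sum_{k\ge H}(J+2)4^k8^{-k}$, which is negligible. ∎

### 6.3 Completion of the proof of Theorem 1

Let $\mathcal N$ be a set of at most $n$ points such that every point of the torus is within distance $2$ of $\mathcal N$. Put $J=\lceil(1+\varepsilon)t_*/(2\tau)\rceil$.

For $y,y'\in\mathcal N$, let $x\in\square$ represent $y'-y$. Write $x=x^++x^-$ with $x^\pm=x/2\pm z$. Here $z=0$ if $|x|\ge\sqrt n/8$, and $z=(\sqrt n/8,0)$ otherwise. Then $2x^\pm\in\square$ and $|x^\pm|\ge\sqrt n/16$. By (9) and $t_*\asymp\sqrt n/v$, both velocities $x^\pm/(J\tau)$ satisfy the conditions of Lemma 7.

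W.h.p. Lemma 6 and the following applications of Lemma 7 hold for all pairs $y,y'$ simultaneously. Take $y$ within distance $2$ of the source's initial position. Using the two lemmas alternately, we obtain:

1. At epoch $m$, all nodes within $d$ of $y$ are informed.
2. At epoch $m+J$, some node within $d/2$ of $y+x^+$ is informed.
3. At epoch $2m+J$, all nodes within $d$ of $y+x^+$ are informed.
4. At epoch $2m+2J$, some node within $d/2$ of $y'$ is informed.
5. At epoch $3m+2J$, all nodes within $d$ of $y'$ are informed.

Since $y'$ is arbitrary, $T\le(3m+2J)\tau\le(1+2\varepsilon)t_*$. Together with Sections 3 and 5, this proves Theorem 1. ∎

## 7. Proofs of the remaining results

### 7.1 Theorem 2

Take $\ell_0$ from Theorem 1 with $\varepsilon=1/2$ and $b_0=\pi r_0^2$. If $\ell\ge\ell_0$, the result follows from (8).

Otherwise $\rho$ is bounded above and $r\ge r_1$, where $\log(1+1/(\pi r_1^2))=4\pi\ell_0^2$. Then $\kappa$ is of order $\rho^2$, and we must show $T=\Theta(\sqrt n/\rho^2)$. Decreasing $r$ to $r_1$ can only increase $T$, and it makes Theorem 1 applicable. This gives the upper bound.

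If $\rho$ is bounded below, the lower bound holds because information moves at most $\rho+r$ per step. It remains to treat $r_0<r_c$ and $\rho^2\le\zeta$, where $\zeta\le1$ is a small constant chosen below.

Fix $\eta>0$ with $r'=r_0+2\eta<r_c$. In a subcritical Poisson geometric graph, the probability that a unit square is connected to distance $x$ decays exponentially in $x$ [15, Ch. 10]. Compare at most $n$ uniform points with a Poisson process of slightly larger intensity, and cover balls by unit squares. It follows that the $r'$-graph joins two balls of radii $s,s'$, with centres at distance $z$, with probability at most
$$C\exp(-2c_3z+C(s+s')).\tag{17}$$
We regard intersecting balls as joined.

Cut time into $J$ blocks of $\lfloor\zeta/\rho^2\rfloor$ steps. Let $D_{u,j}$ be the maximal displacement of $u$ during block $j$. By (2), these variables have exponential moments of every order, bounded uniformly in $\zeta$, and they tend to $0$ in probability as $\zeta\to0$.

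Consider a chain up to the end of block $J$. Mark its first and last nodes. Also mark each node that receives and passes on the message in different blocks, or does both in a block $j$ with $D_{u,j}>\eta$. Relabel the marked nodes $u_0,\dots,u_k$. Let $j_i$ be the block in which $u_i$ receives the message, with $j_0=1$ and $j_{k+1}=J$.

At the start of block $j_i$, let $z_i$ be the distance between $u_{i-1}$ and $u_i$. At that time the unmarked nodes between them form a path in the $r'$-graph. This path joins the balls of radii $r'+D_{u_{i-1},j_i}$ and $r'+D_{u_i,j_i}$ around the two marked nodes.

These $k$ connections use disjoint sets of nodes. The van den Berg–Kesten–Reimer inequality states that, under a product measure, the probability that several events occur on disjoint sets of coordinates is at most the product of their probabilities [1]. So, given the marked paths, we may multiply the bounds (17).

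The chain travels distance at most $\sum_iz_i+\sum_i\sum_{j=j_i}^{j_{i+1}}D_{u_i,j}$. Weight it by the exponential of $c_3$ times this quantity. Summing over each marked node and integrating over its position gives a factor at most $\int_{\mathbb R^2}e^{-c_3|x|}dx$.

Let $D^*$ be the largest distance of an informed node from the source's initial position at the end of block $J$. We obtain
$$\mathbb Ee^{c_3D^*}\le\sum_{k\ge0}\ \sum_{1\le j_1\le\dots\le j_k\le J}\ \prod_{i=0}^k\omega_i,\qquad \omega_i\le C^{1+j_{i+1}-j_i}.$$
If $0<i<k$ and $j_i=j_{i+1}$, the marking rule gives the better bound
$$\omega_i\le C\,\mathbb E[e^{CD_{u,j}};D_{u,j}>\eta]\le1/2$$
for small $\zeta$. Summing over the number of indices in each block gives $\mathbb Ee^{c_3D^*}\le C^J$.

For $J=\lfloor c\sqrt n\rfloor$ with $c$ small, w.h.p. $D^*<\sqrt n/4$, while some node is farther away than that. Hence $T\ge c'\sqrt n/\rho^2$. ∎

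### 7.2 Corollary 3

Fix $\varepsilon>0$ and then a small $\lambda$. Consider the lattice model with $n/L^2\to\lambda$. By translation invariance, place the source at $0$. Let $t=(m+J)\tau$, with $J$ chosen so that $\sqrt2\,vt\sim\sqrt n/10$.

Apply Lemma 2 with $\theta=\sqrt2\,e/\ell$, for $e$ in a fine finite set of unit vectors, and use (5). W.h.p. all nodes informed by time $t$ are within distance $(1+\varepsilon)\sqrt2\,vt$ of $0$.

Conversely, for any unit vector $e$, (5) shows that $w=(1-\varepsilon)\sqrt2\,ve$ has $g(w)\ge\varepsilon\kappa$. Take $2\gamma\le\varepsilon$. By Lemmas 6 and 7, w.h.p. some informed node is within $o(\sqrt n)$ of $tw$ at time $t$.

These statements are uniform in $p$. Let each step last $p$ units of time, and send $p\to0$ with $n,L$ fixed. The statements then hold for rate-one continuous-time walks on the torus. In sites per unit time, the speed $\sqrt2\,v$ becomes
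$$\frac{\sqrt2\,v}{ap}=\frac{a}{\sqrt2\,\ell}\longrightarrow\sqrt{\frac{2\pi\lambda}{\log(1+1/\lambda)}}\qquad(p\to0,\text{ then }L\to\infty).$$

Finally, take the Poisson particles of $\mathbb Z^2$ that start in the centred box of side $L$, and project their paths to the torus. Conditionally on their number, this is the torus model, and $n/L^2\to\lambda$ in probability.

The time considered is $O_\lambda(L)$. W.h.p. no particle that visits the box in this time moves farther than $L^{2/3}$. By the outer bound above, the informed particles on the torus then stay in the centred box of side $L/2$. So the two infections coincide.

Letting $L\to\infty$ and using the shape theorem and convexity, $\mathcal B_\lambda$ lies between the discs of radii $(1\pm\varepsilon)\sqrt{2\pi\lambda/\log(1+1/\lambda)}$. ∎

### 7.3 Corollary 4

Fix $n$ and $r$, and let each step of the disc model last $\sigma^2$ units of time. As $\rho\to0$, the walks can be coupled to converge locally uniformly to the Brownian paths.

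Fix a small $\zeta>0$. A transmission chain has at most $n$ hops, and the duration of a step tends to $0$. So, in the limit, the Brownian flooding time lies between the rescaled disc-model flooding times for radii $(1+\zeta)r$ and $(1-\zeta)r$.

Theorems 1 and 2 are uniform in $\rho$, so we may take $\rho$ as small as we wish for each $n$. Theorem 2 gives the first claim. For the second, $\ell^2\sim\log(1/r)/(2\pi)$, and (1) gives $\sigma^2T_*\sim\ell\sqrt n/2$. ∎
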